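\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathbb{R}^2}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Gen}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Fixed points for nilpotent actions: a short proof]
{A short proof of the fixed point theorem\\ for nilpotent actions on the plane}
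\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C25, 37E30}
\keywords{fixed point, nilpotent group, plane homeomorphism, winding number}

\begin{abstract}
Firmo, Rib\'on and Velasco located a global fixed point in the closure, or in
the interior of the convex hull, of any bounded orbit of a nilpotent group
generated by plane homeomorphisms that are Lipschitz-close to the identity.
We give a short self-contained proof, with a better constant. It uses no
induction on the nilpotency class or on the number of generators, and it treats
finite and infinite generating sets at once. Their version of the
Cartwright--Littlewood theorem follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Bonatti \cite[1989]{bo} provides a common fixed point for commuting
diffeomorphisms of the sphere that are $C^1$-close to the identity. It is a
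discrete counterpart of Lima's theorem on commuting vector fields
\cite[1964]{lima}. Both results have nilpotent versions, due to
Druck--Fang--Firmo \cite[2002]{dff} and to Plante \cite[1986]{pl} respectively.

On the plane, translations show that one more hypothesis is needed, and the usual
one is the existence of a bounded orbit. It suffices for finitely generated groups
of orientation-preserving $C^1$-diffeomorphisms that are abelian
(Franks--Handel--Parwani \cite[2007]{fhp}) or nilpotent (Rib\'on
\cite[2012]{ri}). Those proofs rest on Thurston's theory of surface
homeomorphisms. For abelian groups with generators $C^1$-close to the identity,
Firmo \cite[2011]{fi} found a fixed point in the closed convex hull of the orbit.
Firmo--Rib\'on--Velasco \cite[2013]{frv} extended this to nilpotent groups of
homeomorphisms under a Lipschitz condition. Our purpose is to give a short proof
of their theorem.

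We write $\Orb_p(G)$ for the orbit of $p$ under a group $G$, and $\Fix(G)$ for the
set of points fixed by all of $G$. The symbols $\overline{A}$, $\Int(A)$ and
$\Conv(A)$ stand for closure, interior and convex hull, and $\Lip$ is the best
Lipschitz constant for the Euclidean norm.

\begin{theo}[{\cite[Theorem 1.1]{frv}}]\label{main}
Let $\sigma\in\Z^+$ and $\delta_\sigma=2^{-\sigma-3}$. Let $G$ be a $\sigma$-step
nilpotent group of homeomorphisms of $\RR$, generated by a finite or infinite set
$\Gen$ such that $\Lip(s-Id)\le\delta_\sigma$ for all $s\in\Gen$. If $\Orb_p(G)$ is
bounded, then $G$ has a global fixed point in $\overline{\Orb_p(G)}$ or in
$\Int(\Conv(\Orb_p(G)))$.
\end{theo}

Here $[a,b]=aba^{-1}b^{-1}$, $G_{(0)}=G$ and $G_{(j+1)}=[G,G_{(j)}]$. The group
is \emph{$\sigma$-step nilpotent} if $G_{(\sigma)}$ is the first trivial term of
this series. The constant obtained in \cite{frv} is
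$\frac19\,6^{-\sigma(\sigma+1)/2}$, and it is remarked there without proof that
geometric decay can be achieved.

A \emph{full continuum} is a non-empty compact connected subset of $\RR$ with
connected complement. The Cartwright--Littlewood theorem \cite[1951]{cl} says that
an orientation-preserving homeomorphism of $\RR$ that maps a full continuum onto
itself fixes one of its points. We also recover its nilpotent version.

\begin{theo}[{\cite[Theorem 1.2]{frv}}]\label{CL}
Let $G$ be a group as in Theorem \ref{main}. Every $G$-invariant full continuum
contains a global fixed point of $G$.
\end{theo}

The geometric ideas below come from earlier work. Polygonal curves along orbits,
and the nested curves in the proof of Lemma \ref{key}, are due to Bonatti
\cite{bo}, after Lima \cite{lima}; they were adapted to nilpotent groups in
\cite{dff,frv}. Lemma \ref{index} is a form of Bonatti's index argument combined
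with \cite[Lemma 3.1]{fi}. Fixed points with non-zero winding number are used to
bound orbits in \cite{fi} and in \cite{frv}, where they are called capital points;
see also \cite{fhp,bflm}.

What is new is the way these ideas are put together. We work with a class of closed
invariant sets, called saturated, and choose a minimal one. This one choice replaces
the double induction of \cite[Lemma 5.3]{frv}, the further induction along a central
series, and the separate treatment of infinitely generated groups in
\cite[Theorem 5.9]{frv}. We need neither generators for the groups $G_{(j)}$ nor
the fact that finitely generated nilpotent groups are polycyclic. Moreover, we move
a polygon by moving its vertices only, so images of segments never have to be
controlled.

Besides Zorn's lemma and elementary plane topology, the proof of Theorem \ref{main}
uses two classical facts. Birkhoff's recurrence theorem says that a continuous
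self-map of a non-empty compact metric space has a recurrent point
\cite[Chapter 1]{fu}. Hopf's Umlaufsatz says that the tangent field of a smooth
regular simple closed plane curve has degree $\pm1$ \cite{ho}.

\section{Outline of the proof of Theorem \ref{main}}

If $f$ is close to the identity, a closed polygon that nearly follows $f$ winds
around a fixed point of $f$. A closed invariant set $F$ is called saturated if,
whenever the vertices lie in $F$, such a fixed point can be found in $F$. Thus
$\RR$ is saturated. The main step (Lemma \ref{key}) is that $F\cap\Fix(g)$ remains
saturated if $g$ is close to the identity and commutes with $G$ on $F$. Nilpotency
provides such a $g$ with $g|_F\ne Id$, unless $G$ acts trivially on $F$.

Let $K$ be a compact invariant set without global fixed points, and let $F$ be
minimal among the saturated sets that meet $K$. Then $g$ has no fixed point in
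$F\cap K$, so a $g$-orbit in $F\cap K$ winds around a point $z\in F\cap\Fix(g)$.
This point is not in $K$, and its whole $G$-orbit stays inside $\Conv(K)$
(Proposition \ref{inside}). That is absurd when $K$ is the largest invariant subset
of a compact convex set, and the theorem follows.

From now on $G$ and $\Gen$ are as in Theorem \ref{main}, and \emph{invariant} means
$G$-invariant.

\section{Properties of small homeomorphisms}

We say that a homeomorphism $f$ of $\RR$ is \emph{small} if $\Lip(f-Id)\le\frac14$.
In that case
\begin{equation}\label{disp}
\|f(x)-x\|\le\tfrac14\|x-z\| \qquad\text{for all } x\in\RR,\ z\in\Fix(f).
\end{equation}

\begin{lem}\label{words}
Every product of at most $3\cdot2^{\sigma-1}$ elements of $\Gen\cup\Gen^{-1}$ is small.
\end{lem}

\begin{proof}
Put $N(f)=1+\Lip(f-Id)$. The identity $fg-Id=(f-Id)\circ g+(g-Id)$ gives
$N(fg)\le N(f)N(g)$. For $s\in\Gen$ we have $\Lip(s^{-1})\le(1-\delta_\sigma)^{-1}$
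and $s^{-1}-Id=(Id-s)\circ s^{-1}$, so $N(s^{\pm1})\le(1-\delta_\sigma)^{-1}$. Hence
a product $f$ of $\ell\le3\cdot2^{\sigma-1}$ factors satisfies
$N(f)\le(1-\ell\delta_\sigma)^{-1}\le\frac{16}{13}<\frac54$.
\end{proof}

The next lemma is our only use of nilpotency.

\begin{lem}\label{central}
Let $F$ be an invariant set on which $G$ acts non-trivially. There is a small
$g\in G$ such that $g|_F\neq Id$ and $gh=hg$ on $F$ for every $h\in G$.
\end{lem}

\begin{proof}
Let $\Gen_{(0)}=\Gen$ and $\Gen_{(j+1)}=\{[s,b]\ ;\ s\in\Gen,\ b\in\Gen_{(j)}\}$.
Some element of $\Gen_{(0)}$ acts non-trivially on $F$, whereas
$\Gen_{(j)}\subset G_{(j)}=\{Id\}$ for $j\ge\sigma$. Choose $g\in\Gen_{(j)}$ with
$g|_F\ne Id$ and $j$ as large as possible. Then $[s,g]$ is the identity on $F$ for
all $s\in\Gen$, so $g|_F$ commutes with $G|_F$. Finally, $g$ is a word of length at
most $3\cdot2^j-2$ with $j\le\sigma-1$, so it is small by Lemma \ref{words}.
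\end{proof}

\section{Flow-like properties of small homeomorphisms}

Let $\Gamma$ be an oriented closed polygon, possibly with self-intersections. Its
\emph{faces} are the components of $\RR-\Gamma$. The winding number
$\Ind_z(\Gamma)$ is constant on each face and is zero on the unbounded one. Bounded
faces lie in $\Conv(\Gamma)$. Since $\Gamma$ is connected, the complement of each
face is connected.

\begin{defn*}
Let $f$ be small. An \emph{$f$-loop} is a closed polygon with successive vertices
$x_0,x_1,\dots,x_n=x_0$, $n\ge1$, such that
\[
\|x_{j+1}-f(x_j)\|<\tfrac13\|f(x_j)-x_j\| \qquad\text{for } 0\le j<n.
\]
\end{defn*}

No vertex of an $f$-loop is fixed by $f$. If $y$ lies on the edge $[x_j,x_{j+1}]$
and $z\in\Fix(f)$, then \eqref{disp} gives
\begin{equation}\label{edge}
\|y-x_j\|\le\tfrac43\|f(x_j)-x_j\|\le\tfrac13\|x_j-z\|,
\quad\text{so}\quad \|y-z\|\ge\tfrac23\|x_j-z\|.
\end{equation}
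In particular $f$-loops are disjoint from $\Fix(f)$. We denote by $\Gamma^f_n(x)$
the closed polygon with vertices $x,f(x),\dots,f^{n-1}(x),x$.

\begin{lem}\label{exist}
Let $f$ be small, and let $L$ be a non-empty compact set with $f(L)\subset L$ and
$L\cap\Fix(f)=\emptyset$. There are $x\in L$ and an increasing sequence $(n_k)$ such
that $f^{n_k}(x)\to x$. For any such $x$ and $(n_k)$, the polygon
$\Gamma^f_{n_k}(x)$ is an $f$-loop for all large $k$.
\end{lem}

\begin{proof}
The first assertion is Birkhoff's theorem. For the second, only the last edge has to
be checked. It satisfies the definition as soon as
$\|x-f^{n_k}(x)\|<\frac13\min_{y\in L}\|f(y)-y\|$.
\end{proof}

\begin{lem}\label{index}
Let $f$ be small and let $\Gamma$ be an $f$-loop. There is $z\in\Fix(f)$ with
$\Ind_z(\Gamma)\ne0$.
\end{lem}

This index argument does not involve the group; it is given in Appendix \ref{app}.

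\begin{lem}\label{move}
Let $f$ and $h$ be small, let $\Gamma$ be an $f$-loop with vertices $x_j$, and let
$z\in\Fix(f)$. The closed polygon $\Gamma'$ with vertices $h(x_j)$ satisfies
$\Ind_{h(z)}(\Gamma')=\Ind_z(\Gamma)$.
\end{lem}

\begin{proof}
For $t\in[0,1]$ put $h_t=Id+t(h-Id)$, so that $\Lip(h_t-Id)\le\frac14$. By
\eqref{edge},
\[
\|h_t(x_{j+1})-h_t(x_j)\|\le\tfrac5{12}\|x_j-z\|<\tfrac34\|x_j-z\|
\le\|h_t(x_j)-h_t(z)\|.
\]
So the polygon with vertices $h_t(x_j)$ never passes through $h_t(z)$, and its
winding number around that point does not depend on $t$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{defn*}
A closed invariant set $F$ is \emph{saturated} if, for every small $f\in G$ and
every $f$-loop $\Gamma$ with vertices in $F$, there is $z\in F\cap\Fix(f)$ with
$\Ind_z(\Gamma)\neq0$.
\end{defn*}

Lemma \ref{index} says that $\RR$ is saturated.

\begin{lem}\label{key}
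Let $F$ be saturated, and let $g\in G$ be small with $gh=hg$ on $F$ for every
$h\in G$. Then $F\cap\Fix(g)$ is saturated.
\end{lem}

\begin{proof}
The set $B=F\cap\Fix(g)$ is closed and invariant. Let $f\in G$ be small, let
$\Gamma_0$ be an $f$-loop with vertices in $B$, and put $A=F\cap\Fix(f)$. As $F$ is
saturated, $A$ meets a face $U_0$ of $\Gamma_0$ with non-zero winding number. It
suffices to prove that $U_0$ meets $A\cap B$. Suppose that it does not.

Since $f$ and $g$ commute on $F$, we have $g(A)\subset A$ and $f(B)\subset B$. For
$a\in A$ and $b\in B$, inequality \eqref{disp}, applied to both $g$ and $f$, shows
that
\begin{equation}\label{apart}
\left.\begin{aligned}
\|a'-a\|&\le\tfrac43\|g(a)-a\|\\
\|b'-b\|&\le\tfrac43\|f(b)-b\|
\end{aligned}\ \right\}
\ \Longrightarrow\ \|a'-b'\|\ge\tfrac13\|a-b\|.
\end{equation}
The vertices of $\Gamma_0$ lie in $B-A$. So, by \eqref{edge} and \eqref{apart},
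$\Gamma_0$ meets no segment $[a,g(a)]$ with $a\in A$, and no $g$-loop with vertices
in $A$. In particular $g$ maps $A\cap U_0$ into itself. This set is compact, because
$U_0$ is bounded and $\partial U_0\subset\Gamma_0$ misses $A$, and it contains no
fixed point of $g$. Lemma \ref{exist} gives a $g$-loop $\Gamma_1$ with vertices in
$A\cap U_0$. It misses $\Gamma_0$, so $\Gamma_1\subset U_0$.

As $F$ is saturated, $B$ meets a bounded face $U_1$ of $\Gamma_1$. The complement of
$U_0$ is connected, unbounded and disjoint from $\Gamma_1$, hence $U_1\subset U_0$.
We can now repeat the previous paragraph for $\Gamma_1$ and $U_1$, exchanging $f$
with $g$ and $A$ with $B$, and so on. We get polygons $\Gamma_n$ and bounded faces
$U_n$ of $\Gamma_n$ with
\[
\Gamma_{n+1}\cup U_{n+1}\subset U_n,
\]
where $\Gamma_n$ is an $f$-loop with vertices in $B$ for even $n$, and a $g$-loop
with vertices in $A$ for odd $n$.

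The compact sets $A\cap\overline{U_0}=A\cap U_0$ and $B\cap\overline{U_0}$ are
disjoint; let $3r>0$ be their distance. By \eqref{apart} we have
$d(\Gamma_n,\Gamma_{n+1})\ge r$ for $n\ge1$. So the open $r$-neighborhood of
$\Gamma_{n+1}$ lies in $U_n\subset\Conv(\Gamma_n)$. Therefore
$\diam\Gamma_{n+1}\le\diam\Gamma_n-2r$ for all $n\ge1$, which is impossible.
\end{proof}

\begin{pro}\label{inside}
Let $K$ be a non-empty compact invariant set with $K\cap\Fix(G)=\emptyset$. There
are a small $g\in G$ and a point $z\in\Fix(g)-K$ such that:
\begin{itemize}
\item[$(i)$] for some $x\in K$ and some increasing sequence $(n_k)$, we have
$g^{n_k}(x)\to x$ and $\Ind_z(\Gamma^g_{n_k}(x))\ne0$ for all large $k$;
\item[$(ii)$] $\overline{\Orb_z(G)}\subset\Int(\Conv(K))$.
\end{itemize}
\end{pro}

\begin{proof}
Consider the saturated sets that meet $K$; one of them is $\RR$. If $\Gamma$ is an
$f$-loop, the set $\{z\in\Fix(f)\ ;\ \Ind_z(\Gamma)\ne0\}$ is compact, since
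$\Gamma$ misses $\Fix(f)$. By compactness, then, the intersection of a chain of
saturated sets meeting $K$ is saturated and meets $K$. Zorn's lemma gives a minimal
saturated set $F$ meeting $K$.

The action on $F$ is not trivial, because $K\cap\Fix(G)=\emptyset$. Take $g$ as in
Lemma \ref{central}. By Lemma \ref{key}, $F\cap\Fix(g)$ is a saturated proper subset
of $F$, so it misses $K$. Thus $L=F\cap K$ is a non-empty compact invariant set
without fixed points of $g$. Choose $x\in L$ and $(n_k)$ with $g^{n_k}(x)\to x$, and
write $\Gamma_k(y)=\Gamma^g_{n_k}(y)$. For each $h\in G$ we have
$g^j(h(x))=h(g^j(x))$ for all $j$. Hence $g^{n_k}(h(x))\to h(x)$, and
$\Gamma_k(h(x))$ is a $g$-loop for all large $k$ by Lemma \ref{exist}.

As $F$ is saturated, for large $k$ there is $z_k\in F\cap\Fix(g)$ with
$\Ind_{z_k}(\Gamma_k(x))\neq0$. These points lie in $\Conv(K)$. Passing to a
subsequence, we may suppose $z_k\to z\in F\cap\Fix(g)$, and then $z\notin K$. By
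\eqref{edge}, every $g$-loop with vertices in $L$ is at distance at least
$\rho=\frac23\,d(L,\Fix(g))>0$ from $\Fix(g)$. So
$\Ind_z(\Gamma_k(x))=\Ind_{z_k}(\Gamma_k(x))$ once $\|z_k-z\|<\rho$. This proves $(i)$.

We claim that, for each $h\in G$,
\begin{equation}\label{all}
\Ind_{h(z)}\big(\Gamma_k(h(x))\big)\ne0 \qquad\text{for all large } k.
\end{equation}
This holds for $h=Id$. Suppose it holds for $h$, and let $s\in\Gen\cup\Gen^{-1}$.
The map $s$ is small and sends the vertices of $\Gamma_k(h(x))$, in order, to those
of $\Gamma_k(sh(x))$. Also $h(z)\in\Fix(g)$, since $F\cap\Fix(g)$ is invariant. So
\eqref{all} holds for $sh$ by Lemma \ref{move}, and the claim follows.

For large $k$, the open ball of center $h(z)$ and radius $\rho$ misses
$\Gamma_k(h(x))$. By \eqref{all} it lies in a bounded face, hence in $\Conv(K)$.
Since $\rho$ does not depend on $h$, we obtain $(ii)$.
\end{proof}

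\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K=\overline{\Orb_p(G)}$ contains no global fixed point, and let $z$ be
given by Proposition \ref{inside}. A convex subset of $\RR$ has the same interior as
its closure, so the compact convex set $C=\Conv\big(\overline{\Orb_z(G)}\big)$
satisfies
\[
C\subset\Int(\Conv(K))=\Int(\Conv(\Orb_p(G))).
\]
The set $X=\bigcap_{h\in G}h(C)$ of points whose orbit lies in $C$ is compact and
invariant, and it contains $z$. If $X$ had no global fixed point, Proposition
\ref{inside} would give a point outside $X$ whose orbit lies in $\Conv(X)\subset C$,
against the definition of $X$. So $G$ has a global fixed point in $X\subset C$.
\end{proof}

\section{Invariant continua and the Cartwright--Littlewood theorem}

\begin{proof}[Proof of Theorem \ref{CL}]
Suppose that an invariant full continuum $\CC$ has no global fixed point. Take $g$,
$z$, $x$ and $(n_k)$ from Proposition \ref{inside} with $K=\CC$. Since $z$ can be
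joined to infinity in $\RR-\CC$, the argument of $y-z$ has a continuous
determination $\theta(y)$ on $\CC$. For $y\in\CC$ let
$\alpha(y)\in(-\frac\pi2,\frac\pi2)$ be the oriented angle from $y-z$ to $g(y)-z$;
it is well defined and continuous by \eqref{disp}.

The function $\theta\circ g-\theta-\alpha$ is continuous with values in $2\pi\Z$, so
it is constant on $\CC$. The map $g$ preserves orientation, being joined to the
identity by the isotopy $Id+t(g-Id)$. By the Cartwright--Littlewood theorem it fixes
a point of $\CC$, so the constant is $0$. Adding the angles subtended by the edges,
we get
\[
2\pi\Ind_z(\Gamma^g_{n_k}(x))=\sum_{j=0}^{n_k-1}\alpha(g^j(x))+o(1)
=\theta(g^{n_k}(x))-\theta(x)+o(1)\longrightarrow0,
\]
where $o(1)$ accounts for the last edge ending at $x$ instead of $g^{n_k}(x)$. This
contradicts Proposition \ref{inside}$(i)$.
\end{proof}

\appendix

\section{The index argument}\label{app}

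\begin{proof}[Proof of Lemma \ref{index}]
The $f$-loops with a given number of vertices form an open set, and they all avoid
$\Fix(f)$. So a small perturbation of the vertices does not change $\Ind_z(\Gamma)$
for any $z\in\Fix(f)$.

Consider the vector field $v=f-Id$. Let $y\in[x_j,x_{j+1}]$. By \eqref{edge} and the
definition of an $f$-loop, both $v(y)$ and $x_{j+1}-x_j$ are within
$\frac13\|v(x_j)\|$ of $v(x_j)$. As $2\arcsin\frac13<\frac\pi2$, the field $v$ makes
an acute angle with each oriented edge at all of its points. In particular $\Gamma$
has at least three vertices. After a perturbation we may assume that its only
self-intersections are transverse double points away from the vertices.

Crossing an edge from right to left raises the winding number by $1$. Hence a face
$U$ on which $|\Ind(\Gamma)|$ is maximal has non-zero winding number, and it lies on
the same side, always left or always right, of all the edges that border it. The four
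sectors at a double point have winding numbers of the form $m-1,\,m,\,m,\,m+1$, so at
most one of them belongs to $U$. Thus $\partial U$ is a disjoint union of simple
closed polygons, each coherently oriented by $\Gamma$. Since $U$ is bounded and has
connected complement, there is only one such polygon, and $U$ is its interior.

Round off the corners of $\partial U$ inside small discs where $v\ne0$. We obtain a
smooth simple closed curve whose tangent still makes an acute angle with $v$. Along
this curve $v$ is homotopic to the tangent field through non-vanishing fields, so it
has degree $\pm1$ by Hopf's theorem. Therefore $v$ vanishes at some point $z\in U$.
This point is fixed by $f$ and satisfies $\Ind_z(\Gamma)\neq0$.
\end{proof}

\end{document}
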